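\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\ep}{\varepsilon}

\title{Donsker Classes for Individual-Based Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a population of agents who start with independent types and change them in random meetings held at bounded rates. We prove that the fluctuations of the empirical measure satisfy the central limit theorem uniformly over $[0,T]\times\cF$ as soon as $\cF$ is a Donsker class for the limiting distribution of types at time $T$. The type space is any measurable space, and no further moment, smoothness or entropy assumption is made. For the fluctuations of a randomly chosen half of the population, the condition is both necessary and sufficient. The proof combines a Bernstein inequality with a random selection of agents whose histories are disjoint.
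\end{abstract}

\section{Introduction}

We consider $N$ agents with types in a set $W$. Groups of a fixed size meet at random, and the members of a group draw new types from a law that depends on their current ones. If $\eta^N_t(i)$ is the type of agent $i$ at time $t$, the empirical measure
\[\nu^N_t=\frac1N\sum_{i=1}^N\delta_{\eta^N_t(i)}\]
is close to a deterministic measure $\nu_t$. We want to know in which norms the fluctuations $\sigma^N_t=\sqrt N(\nu^N_t-\nu_t)$ are asymptotically Gaussian.

\citet{rem} introduced a general model of this kind for applications in economics and finance, and proved a central limit theorem in the dual of a Hilbert space of test functions. His theorem needs a chain of seven function spaces, moment bounds on the jumps, and the boundedness of the linearized drift on three of the spaces. For types in $\rr^d$ the test functions must be smooth, and the last hypothesis has to be checked model by model.

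For independent observations with law $\nu$, the classes of functions on which the central limit theorem holds uniformly are, by definition, the $\nu$-Donsker classes. The most one could hope for is that the interaction costs nothing. Our main result, Theorem \ref{thm:clt}, says that this is the case when the initial types are independent: $\sigma^N$ converges uniformly over $[0,T]\times\cF$ for every $\nu_T$-Donsker class $\cF$. Theorem \ref{thm:conv} is a converse. If each agent is observed with probability $1/2$, the observed fluctuations converge if and only if $\cF$ is $\nu_T$-Donsker. Some such sampling is needed, because conserved quantities can cancel over the whole population. Along the way we prove Theorem \ref{thm:bern}, a Bernstein inequality in which the variance term is that of an independent sample, up to a constant.

Gaussian fluctuations for collision models go back to \citet{mck}. The Hilbert space method used by Remenik follows \citet{mel}, and \citet{kol} treats meetings of more than two particles. For finitely many bounded test functions the central limit theorem is essentially known; see \citet{rub} for the Bird and Nanbu systems. The closest uniform results that we know of are those of \citet{gw}, for H\"older balls and certain systems of diffusing particles, and of \citet{dml}, under entropy conditions, for discrete-time systems arising in filtering. Recent work on interacting diffusions, such as \citet{jt} and \citet{pw}, extends the class of coefficients and functionals covered. We know of no earlier result for mean-field models with meetings that applies to every Donsker class.

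There are two difficulties. First, agents jump simultaneously, so their joint law can be singular with respect to that of an independent sample. Second, the type of an agent is determined by a backward tree of meetings, and a large tree overlaps many others. Large trees are rare, but a Donsker class may live entirely on them. We therefore settle each overlap by a lottery that favors the larger tree, and compensate the winner with a weight. The surviving trees are part of an independent sample, and their weights have moments bounded \emph{uniformly in the size of the tree}. This reduces the problem to counting trees of each size, which is done with the Bernstein inequality and generic chaining.

The tree representation is due to \citet{wild}, and its coupling with the particle system to \citet{gm}. Our lottery is a version of the Russian roulette of Monte Carlo simulation, and plays the part that fractional colorings play in \citet{jan}. Lemma \ref{lem:tensor} is modeled on the correlation estimates of \citet{pps}. Their bound has the form $(Ck^2/N)^{k/2}$, whereas we need $(Ck/N)^{k/2}$. Bernstein inequalities for other mean-field systems appear in \citet{dmr} and \citet{dmh}.

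Section \ref{sec:model} describes the model. Section \ref{sec:bern} states the Bernstein inequality, and Section \ref{sec:clt} states the central limit theorem, its converse and some applications. The proofs are in Section \ref{sec:proofs}.

\section{Description of the Model}\label{sec:model}

\subsection{Introductory example}

\begin{ex}\label{ex:perc}
In the information percolation model of \citet{dm}, types are real numbers, and two agents of types $w_1,w_2$ who meet both leave with type $w_1+w_2$. \citet{rem} obtains a central limit theorem for test functions with three derivatives when $\nu_0$ has ten moments. Theorem \ref{thm:clt} will show that, for independent initial types with any law $\nu_0$, the empirical distribution function satisfies the central limit theorem uniformly in space and in $t\le T$.
\end{ex}

\subsection{The general model}

Let $W$ be a measurable space, $m\ge2$ an integer, and $K$ a Markov kernel on $W^m$. Write $I_N=\{1,\dots,N\}$. \emph{Events} occur at the times of a Poisson process of rate $N$, and each event carries an independent uniform tuple $\mathbf i\in I_N^m$. If the entries of $\mathbf i$ are distinct, the types $w=(w_1,\dots,w_m)$ of these agents are replaced by a sample $w'$ from $K(w,\cdot)$. If some entries coincide, any Markov kernel may be used, provided that it reads and changes only the listed agents and depends only on the pattern of coincidences. Unless we say otherwise, the initial types are independent with law $\nu_0$.

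This includes every model satisfying Assumption C of \citet{rem}, the standing assumption on the rates in his central limit theorem. There the rates are averages over $z\sim\nu^N_t$ of kernels $\Gamma(w_1,z,\cdot)$ and $\Lambda(w_1,w_2,z,\cdot)$ with bounded masses. After a linear change of time their masses add up to at most one. Take $m=3$, and let $K(w_1,w_2,z;\cdot)$ move the first agent according to $\Gamma$, move the first two according to $\Lambda$, and do nothing with the remaining probability.

We write $\br\mu\varphi=\int\varphi\,d\mu$. All test functions are measurable. For bounded $\varphi$ put
\[\Delta\varphi=\sum_{j=1}^m\big(\varphi(w_j')-\varphi(w_j)\big),\qquad D\varphi(w)=\int\Delta\varphi\,K(w,dw').\]
The limit $\nu_t$ is the unique probability-valued solution of
\begin{equation}\label{eq:lim}
\br{\nu_t}\varphi=\br{\nu_0}\varphi+\int_0^t\br{\nu_s^{\otimes m}}{D\varphi}\,ds .
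\end{equation}
Uniqueness follows from Gronwall's lemma in total variation, and \eqref{eq:wild} below gives the solution. We fix a horizon $T>0$. The letter $C$ denotes constants that depend only on $m$ and $T$, and $\|\cdot\|_p$ is the norm of $L^p(\pp)$.

\section{Concentration of $\nu^N_t$}\label{sec:bern}

\begin{teo}\label{thm:bern}
Suppose that the initial types are independent with law $\nu_0$, or that they are deterministic and $\nu_0=\nu^N_0$. Then for all $N\ge1$, $t\le T$, $p\ge2$ and bounded $\varphi$,
\[\big\|\br{\sigma^N_t}\varphi\big\|_p\le C\Big(\sqrt p\,\|\varphi\|_{L^2(\nu_t)}+\frac{p}{\sqrt N}\|\varphi\|_\infty\Big).\]
\end{teo}

It is essential for us that the first term involves only the $L^2$ norm at the terminal time $t$.

\section{Central limit theorem for $\nu^N_t$}\label{sec:clt}

\subsection{General setting}

Let $\bE_s$ denote expectation when $(w,w')$ has law $\nu_s^{\otimes m}(dw)K(w,dw')$. For a bounded function $g$ on $W^m$ let
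\[\Pi_sg(z)=\sum_{j=1}^m\bE_s[g(w)\mid w_j=z],\]
where the $j$-th term is obtained by fixing $w_j=z$ and integrating the other coordinates. The linearized drift $J_s=\Pi_sD$ is a bounded operator for the supremum norm, and it is continuous in $s$. Define $U_{s,t}$ by $\partial_sU_{s,t}=-J_sU_{s,t}$ and $U_{t,t}=\mathrm{Id}$. Let $\sigma$ be the centered Gaussian process in which, for $t\le t'$, the covariance of $\br{\sigma_t}\varphi$ and $\br{\sigma_{t'}}\psi$ is
\begin{equation}\label{eq:cov}
\operatorname{Cov}_{\nu_0}(U_{0,t}\varphi,U_{0,t'}\psi)+\int_0^t\bE_s\big[\Delta U_{s,t}\varphi\;\Delta U_{s,t'}\psi\big]\,ds .
\end{equation}
By \eqref{eq:dom} and Lemma \ref{lem:energy} below, this form extends continuously to $L^2(\nu_T)$. By variation of constants, $\sigma$ solves the limiting equation of \citet{rem},
\[\br{\sigma_t}\varphi=\br{\sigma_0}\varphi+\int_0^t\br{\sigma_s}{J_s\varphi}\,ds+Z_t(\varphi),\]
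for bounded $\varphi$. Here $Z(\varphi)$ is a Gaussian martingale with quadratic variation $\int_0^t\bE_s(\Delta\varphi)^2ds$.

We use weak convergence in spaces $\ell^\infty$ of bounded functions as in \citet{vw}. A class $\cF\subseteq L^1(\nu)$ is \emph{$\nu$-Donsker} if
\begin{equation}\label{eq:env}
\sup_{f\in\cF}|f(w)-\br\nu f|<\infty\quad\text{for every }w,
\end{equation}
and the empirical process of an independent sample from $\nu$ converges in $\ell^\infty(\cF)$ to a tight limit. We take $\cF$ countable so that suprema are measurable.

\subsection{Statement of the theorems}

\begin{teo}\label{thm:clt}
Let $\cF$ be a countable $\nu_T$-Donsker class. Then $\sigma^N$ converges in distribution in $\ell^\infty([0,T]\times\cF)$ to a tight version of $\sigma$. The path $t\mapsto\sigma_t\in\ell^\infty(\cF)$ is almost surely continuous.
\end{teo}

For the converse, let $\zeta_1,\dots,\zeta_N$ be independent uniform elements of $\{0,1\}$, independent of the system, and put
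\[\br{\widetilde\sigma^N_t}f=\frac1{\sqrt N}\sum_{i=1}^N\zeta_i\big(f(\eta^N_t(i))-\br{\nu_t}f\big).\]

\begin{teo}\label{thm:conv}
Let $\cF\subseteq L^1(\nu_T)$ be countable and satisfy \eqref{eq:env} with $\nu=\nu_T$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cF$ is $\nu_T$-Donsker;
\item[(ii)] $\widetilde\sigma^N$ converges in distribution in $\ell^\infty([0,T]\times\cF)$ to a tight limit;
\item[(iii)] $\widetilde\sigma^N_T$ is asymptotically tight in $\ell^\infty(\cF)$.
\end{enumerate}
\end{teo}

\begin{remark}
The converse fails for $\sigma^N$ itself. Let $W=\rr$ and $\nu_0=\delta_0$, and let a meeting send $(w_1,w_2)$ to $(w_1+X,w_2-X)$, where $X$ is symmetric and integrable with infinite variance. An agent who meets itself does nothing. For $f(w)=w$ we have $\br{\sigma^N_t}f\equiv0$, although $f\notin L^2(\nu_T)$.
\end{remark}

\begin{remark}
Theorem 2 of \citet{rem} allows dependent initial types, and our Theorem \ref{thm:clt} does not. For a kernel that is only measurable, some restriction is unavoidable. Indeed, if the initial types are $i/N$, $\nu_0$ is Lebesgue measure on $[0,1]$, and $K$ acts only on rational types, then even the law of large numbers can fail. For an arbitrary deterministic start, Proposition \ref{prop:fidi} gives a Gaussian approximation for bounded test functions, centered at the solution of \eqref{eq:lim} issued from $\nu^N_0$.
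\end{remark}

\subsection{Application to concrete type spaces}

\begin{cor}\label{cor:appl}
The fluctuations converge, uniformly in $t\le T$, in each of the following senses.
\begin{enumerate}
\item[(a)] For any $W$, when tested against any $f\in L^2(\nu_T)$.
\item[(b)] For $W=\rr^d$, in the supremum norm of distribution functions.
\item[(c)] For countable $W$, in total variation, provided that $\sum_w\nu_T(\{w\})^{1/2}<\infty$.
\item[(d)] In the dual of any separable Hilbert space $\mathsf H$ of measurable functions such that $|\varphi(w)|\le\|\varphi\|_{\mathsf H}\,\rho(w)$ for some finite $\rho\in L^2(\nu_T)$.
\end{enumerate}
\end{cor}

The four classes to use are $\{f\}$, the orthants with rational corners, the finite sets, and a countable dense subset of the unit ball of $\mathsf H$. They are Donsker by the central limit theorem in $\rr$, the multivariate Donsker theorem, the Borisov--Durst theorem, and the central limit theorem in Hilbert space, respectively; see \citet{dud} and \citet{vw}.

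Under the hypotheses of \citet{rem}, his Proposition 5.1 gives $\rho_4\in L^2(\nu_T)$, so (d) applies to his space $\mathcal H_4$. For independent initial types we thus obtain convergence in the strongest dual norm of his chain, that of $\mathcal H_4'$, in place of $\mathcal H_1'$. The other six spaces and his Assumption (D3) on the drift are not needed.

\section{Proofs of the Results}\label{sec:proofs}

Throughout, $\xi_t=\nu^N_t-\nu_t$ and $\|X\|_\cH=\sup_{h\in\cH}|X(h)|$. The $\ep_i$ are independent uniform signs, independent of everything else.

\subsection{Preliminary computations}

\paragraph{Trees.}
A \emph{Yule tree} starts from one leaf. Each leaf splits at rate $m$ into $m$ ordered leaves, and each split receives a uniform mark $j\in\{1,\dots,m\}$. After $k$ splits there are $\ell_k=1+(m-1)k$ leaves. To compute the \emph{value} of a tree, give its leaves independent types with law $\nu_0$. At a split with mark $j$, apply $K$ to the values of the children and keep the $j$-th output. Given the split times, the leaves that split and the marks are chosen uniformly. Hence the conditional law $\mu_k$ of the value depends only on the number $k$ of splits.

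Let $p_k(t)$ be the probability of $k$ splits by time $t$. Let $q_k(t)$ be the same probability for a tree that begins with a split at time zero, this split being counted. With $\alpha=1/(m-1)$ and $\theta_t=1-e^{-m(m-1)t}$, these are the negative binomial probabilities
\[p_k(t)=e^{-mt}\,\frac{\alpha(\alpha+1)\cdots(\alpha+k-1)}{k!}\,\theta_t^k,\qquad q_k(t)=\frac{k(1-\theta_t)}{\alpha\theta_t}\,p_k(t).\]
Let $Q_t$ be the law of $w'_j$ under $\bE_t$, with $j$ uniform. Then \eqref{eq:lim} reads $\dot\nu_t=m(Q_t-\nu_t)$, and conditioning on the first split gives Wild's expansion
\begin{equation}\label{eq:wild}
\nu_t=\sum_kp_k(t)\mu_k,\qquad Q_t=\sum_kq_k(t)\mu_k .
\end{equation}
Since $\alpha\le1$ and $kx^{k-1}\le(1-x)^{-1}$ for $0\le x<1$, we have
\begin{equation}\label{eq:pq}
p_{k+1}(T)\le\theta_Tp_k(T),\qquad p_k(t)\le Cp_k(T),\qquad q_k(t)\le\frac{C}{T-t}\,p_k(T)\quad(t<T).
\end{equation}
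The second bound and the equation for $\nu_t$ give
\begin{equation}\label{eq:dom}
\nu_t\le C\nu_T\quad(t\le T),\qquad\int_0^TQ_t\,dt\le C\nu_T .
\end{equation}

\paragraph{Clusters.}
The \emph{graph} is the collection of the times and tuples of all events. To explore a set $S$ of agents from time $s$, start with the \emph{cluster} $S$ and read the graph backwards from $s$ to $0$. Whenever a tuple meets the cluster, say that the event is \emph{used} and add its entries to the cluster. A used event is \emph{regular} if its entries are distinct and exactly one of them was already in the cluster. The exploration is regular if all its used events are. In that case the used events form a forest, with marks given by the positions of the old entries. Given the graph, the types of the agents of $S$ at time $s$ are then the values of its trees.

\begin{lem}\label{lem:expl}
Let $|S|\le2m$ and $s\le T$. The exploration can be coupled with $|S|$ independent Yule trees grown for time $s$, having $\ell$ leaves in total, so that the following hold. The size of the cluster and the number of used events are at most $\ell$. Outside an event whose conditional probability given the trees is at most $C\ell^2/N$, the exploration is regular and its forest consists of these trees.
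\end{lem}

\begin{proof}
For each agent in the cluster and each position $j$, propose at rate $1$ a tuple with that agent in position $j$ and independent uniform labels elsewhere. Accept it with probability $1/r$, where $r$ is the number of positions occupied by members of the cluster. Every tuple meeting the cluster is then accepted at the correct rate $N^{1-m}$.

At each proposal, split the leaf of the proposing agent, with mark $j$. Pass that agent to the $j$-th child and any newly added agents to the corresponding other children. Children that receive no agent evolve as independent Yule trees. There are at most $\ell$ proposals. Given the trees, each has a repeated label or a second label in the cluster with probability at most $C\ell/N$.
\end{proof}

All moments of $\ell$ are bounded uniformly in $s\le T$.

\paragraph{Repeated labels.}
Let $G$ be a bounded function of the jump of $N\nu^N$ at an event. Given the configuration just before the event, the expectation of $G$ has the form
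\begin{equation}\label{eq:rep}
\br{(\nu^N)^{\otimes m}}{\overline G+N^{-1}\widetilde G},\qquad\overline G(w)=\int G\,K(w,dw'),\qquad\|\widetilde G\|_\infty\le C\|G\|_\infty,
\end{equation}
where $\widetilde G$ is deterministic and linear in $G$. To see this, split the average over $I_N^m$ according to the pattern of coincidences, and remove the constraints of distinctness by inclusion--exclusion. The term with $m$ free labels is $\overline G$. A term with $r<m$ free labels is $N^{r-m}$ times an integral against $(\nu^N)^{\otimes r}$.

\begin{lem}\label{lem:energy}
For $t\le T$, bounded $\varphi$ and $\varphi_s=U_{s,t}\varphi$,
\[\br{\nu_0}{\varphi_0^2}+\int_0^t\bE_s(\Delta\varphi_s)^2\,ds\le C\br{\nu_t}{\varphi^2}.\]
\end{lem}

\begin{proof}
Put $S=\sum_j\varphi_s(w_j)$, $S'=\sum_j\varphi_s(w'_j)$, $u(s)=\br{\nu_s}{\varphi_s^2}$ and $v(s)=\bE_s\sum_j\varphi_s(w_j')^2$. Then $\bE_sS^2\le m^2u$ and $\bE_sS'^2\le mv$. The definition of $J_s$ gives $\br{\nu_s}{\varphi_sJ_s\varphi_s}=\bE_s[S(S'-S)]$. Hence
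\[u'=v-mu-2\bE_s[S(S'-S)]\ge v-mu-2\sqrt{m^3uv}\ge\tfrac12v-(m+2m^3)u .\]
It follows that $\sup_{s\le t}u(s)+\int_0^tv\le Cu(t)$. Finally, $\bE_s(\Delta\varphi_s)^2\le2mv+2m^2u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bern}}

In this subsection either initial condition of Theorem \ref{thm:bern} is allowed. Let $a_0=1$, and let $a_k(t)$ be the supremum of $|\ee\br{\xi_t^{\otimes k}}h|$ over measurable $h:W^k\to[-1,1]$. Always $a_k\le2^k$.

\begin{lem}\label{lem:tensor}
For all $k\ge1$ and $t\le T$ we have $a_k(t)\le(Ck/N)^{k/2}$.
\end{lem}

\begin{proof}
We first consider $t=0$, where only the independent start needs an argument, and we may assume $k\le N$. Expand $\xi_0^{\otimes k}$ as a sum over $I_N^k$. Terms in which some label occurs exactly once have mean zero. The number of other terms is at most $\sum_{j\le k/2}\binom Njj^k\le ke^{k/2}(Nk)^{k/2}$. So there is an absolute constant $\lambda\ge5$ with $a_k(0)<(\lambda k/N)^{k/2}$ for all $k\ge1$.

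At an event, $\xi$ jumps by $N^{-1}$ times a measure of total variation at most $2m$. Expand the jump of $\xi^{\otimes k}$ according to the number $r$ of factors that jump, use \eqref{eq:rep}, and substitute $\nu^N=\nu+\xi$. For $r=1$, the term containing $\nu^{\otimes m}$ and no factor $N^{-1}$ cancels the drift of $\nu_t$. This gives
\begin{equation}\label{eq:hier}
\begin{split}
a_k(t)\le a_k(0)+C_1\int_0^t\bigg[&k\sum_{j=0}^{m-1}a_{k+j}+\frac kN\sum_{j=0}^ma_{k-1+j}\\
&+\sum_{r=2}^k\binom kr\frac{(2m)^r}{N^{r-1}}\sum_{j=0}^ma_{k-r+j}\bigg]ds .
\end{split}
\end{equation}
Here $C_1$, and $C_2$ and $C_3$ below, depend only on $m$.

Put $\lambda_s=\lambda e^{\beta s}$, $A_k(s)=(\lambda_sk/N)^{k/2}$ and $A_0=1$. Suppose that $x=\lambda_sk/N\le4$. For $n=k-r+j$ with $0\le r\le k$ and $0\le j\le m$, we have
\[A_n=x^{n/2}(n/k)^{n/2}\le C_2\,x^{-r/2}A_k .\]
Let $y=(k/N)x^{-1/2}$, so that $y^2=k/(\lambda_sN)\le1$. If every $a_n$ is replaced by $A_n$, the integrand of \eqref{eq:hier}, including the factor $C_1$, is therefore at most
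\[C_1C_2(m+1)\Big(k+y+N\sum_{r\ge2}\frac{(2my)^r}{r!}\Big)A_k\le C_3kA_k .\]
Choose $\beta=2C_3$, so that $A_k'=C_3kA_k$.

The functions $a_k$ are continuous, and $a_k<A_k$ automatically when $k>N$. If the inequalities $a_k<A_k$, $k\ge1$, ever fail, there is thus a first time $t$ at which $a_k(t)=A_k(t)$ for some $k$. Then $A_k(t)\le2^k$, so $\lambda_sk/N\le4$ for all $s\le t$. Now \eqref{eq:hier} gives $a_k(t)<A_k(0)+\int_0^tA_k'=A_k(t)$, a contradiction.
\end{proof}

Let $2\le j\le m$, let $p$ be even, and let $|h|\le1$ on $W^j$. The lemma gives
\[\|\br{\xi_t^{\otimes j}}h\|_p\le a_{jp}(t)^{1/p}\le\min\{2^j,(Cp/N)^{j/2}\}\le Cp/N.\]
Consequently, for all $p\ge2$ and bounded $g$ on $W^m$,
\begin{equation}\label{eq:lin}
N\big\|\br{(\nu^N_t)^{\otimes m}-\nu_t^{\otimes m}}g-\br{\xi_t}{\Pi_tg}\big\|_p\le Cp\|g\|_\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
Assume $\|\varphi\|_\infty=1$ and put $\varphi_s=U_{s,t}\varphi$. Let $M$ be the compensated sum of the jumps of $N\br{\nu^N_s}{\varphi_s}$. By \eqref{eq:rep}, \eqref{eq:lin} and the equation for $U_{s,t}$,
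\begin{equation}\label{eq:mart}
N\br{\xi_t}\varphi=N\br{\xi_0}{\varphi_0}+M_t+\mathcal R_t,\qquad\|\mathcal R_t\|_p\le Cp .
\end{equation}
The jumps of $M$ are bounded by $C$. With $g_s(w)=\int(\Delta\varphi_s)^2K(w,dw')$, its predictable variation satisfies
\[\langle M\rangle_t\le C+N\int_0^t\br{(\nu^N_s)^{\otimes m}}{g_s}\,ds.\]
For $0<\lambda\le1/C$, the processes $\exp(\pm\lambda M-\lambda^2\langle M\rangle)$ are supermartingales. Thus $\pp(|M_t|>\lambda\langle M\rangle_t+u/\lambda)\le2e^{-u}$, and $\|M_t\|_p\le\lambda\|\langle M\rangle_t\|_p+Cp/\lambda$. Optimizing in $\lambda$,
\[\|M_t\|_p\le C\Big(\sqrt{p\|\langle M\rangle_t\|_p}+p\Big).\]

Fix $N$ and $p$. Let $B\in[0,2N]$ be the least number such that
\[N\|\br{\xi_s}\psi\|_p\le N\br{\nu_s}{|\psi|}+B\|\psi\|_\infty\quad\text{for all $s\le T$ and bounded $\psi$}.\]
Apply this to $\psi=\Pi_sg_s\ge0$, whose $\nu_s$-integral is $m\bE_s(\Delta\varphi_s)^2$. With \eqref{eq:lin} and Lemma \ref{lem:energy} we get $\|\langle M\rangle_t\|_p\le C(N\br{\nu_t}{\varphi^2}+B+p)$. The first term on the right of \eqref{eq:mart} either vanishes or is bounded by the classical Bernstein inequality and Lemma \ref{lem:energy}. Altogether,
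\begin{equation}\label{eq:boot}
N\|\br{\xi_t}\varphi\|_p\le C\Big(\sqrt{pN\br{\nu_t}{\varphi^2}}+\sqrt{pB}+p\Big).
\end{equation}
As $\varphi^2\le|\varphi|$, the right side is at most $N\br{\nu_t}{|\varphi|}+C(\sqrt{pB}+p)$. The minimality of $B$ gives $B\le C(\sqrt{pB}+p)$, hence $B\le Cp$. Substituting in \eqref{eq:boot} proves the theorem.
\end{proof}

Combining the theorem with \eqref{eq:lin}, we obtain for bounded $g$ on $W^m$
\begin{equation}\label{eq:ubern}
N\big\|\br{(\nu^N_t)^{\otimes m}-\nu_t^{\otimes m}}g\big\|_p\le C\Big(\sqrt{pN\br{\nu_t^{\otimes m}}{g^2}}+p\|g\|_\infty\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:clt}}

\subsubsection{Finitely many bounded functions}

\begin{prop}\label{prop:fidi}
Take either initial condition of Theorem \ref{thm:bern}. In the deterministic case, omit the first term of \eqref{eq:cov}. For $t_1,\dots,t_r\le T$, bounded $\varphi_1,\dots,\varphi_r$ and $b=\sum_l\|\varphi_l\|_\infty$,
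\[\Big|\ee e^{i\sum_l\br{\sigma^N_{t_l}}{\varphi_l}}-\ee e^{i\sum_l\br{\sigma_{t_l}}{\varphi_l}}\Big|\le\frac{C(b+b^3)}{\sqrt N}.\]
For the independent start, $(\br{\sigma^N}{\varphi_l})_{l\le r}$ converges in distribution, for the uniform norm on $[0,T]$, to a continuous version of $(\br\sigma{\varphi_l})_{l\le r}$.
\end{prop}

\begin{proof}
Put $\psi_s=\sum_{l:\,t_l\ge s}U_{s,t_l}\varphi_l$. By \eqref{eq:mart}, the sum in the first exponent equals $\br{\sigma^N_0}{\psi_0}+N^{-1/2}M_T$ up to an error of $L^2$ norm at most $Cb/\sqrt N$. Here $M$ is the compensated sum of the jumps $\Delta\psi_s$. Consider
\[X_s=\exp\Big(i\br{\sigma^N_0}{\psi_0}+iN^{-1/2}M_s-\frac12\int_s^T\bE_u(\Delta\psi_u)^2du\Big),\]
which has modulus at most one. By Taylor's formula, \eqref{eq:rep} and \eqref{eq:ubern}, its drift has $L^1$ norm at most $C(b^2+b^3)/\sqrt N$. This bounds $|\ee X_T-\ee X_0|$. In the independent case, the characteristic function of $\br{\sigma^N_0}{\psi_0}$ is within $Cb^3/\sqrt N$ of the Gaussian one. The first assertion follows.

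For a fixed bounded $\varphi$, the drift of $\br{\sigma^N_t}\varphi$ is bounded in $L^2$, uniformly in $N$ and $t$, by \eqref{eq:rep} and \eqref{eq:ubern}. The martingale part has jumps of order $N^{-1/2}$ and a predictable variation that is uniformly Lipschitz in time. The Aldous--Rebolledo criterion gives tightness, with continuous limit points.
\end{proof}

\subsubsection{Selection of disjoint trees}\label{sec:sel}

Fix $s\le T$, $d\in\{1,m\}$, and $n$ disjoint ordered $d$-tuples of agents, chosen independently of the dynamics. We call these tuples \emph{roots}. If $d=1$, the value $X_A$ of a root $A$ is the type of its agent at time $s$. If $d=m$, it is obtained by applying $K$ to the types of its agents at time $s$ and keeping a uniformly chosen output. We regard this last operation as an initial split. Thus a root with a regular exploration has a tree, whose value is $X_A$. By the \emph{system} we mean the graph, all the types, the roots and their values.

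We explore all the roots at once. Initially each root $A$ is \emph{alive} with weight $\omega_A=1$. The clusters $\mathcal C_A$ of living roots will remain disjoint. For $y\in I_N$, let $L(y)$ be the size of the living cluster that contains $y$, with $L(y)=0$ if there is none. For a tuple $\mathbf i$ meeting a living cluster put
\[\varrho_j(\mathbf i)=\frac{L(i_j)^2}{\sum_{l=1}^mL(i_l)^2}.\]
The rules are as follows, and use new randomness. Dead roots have weight zero.
\begin{enumerate}
\item[(R1)] At an event whose tuple $\mathbf i$ meets a living cluster, choose position $j$ with probability $\varrho_j(\mathbf i)$, and let $A$ be the living root with $i_j\in\mathcal C_A$. If the event is regular for $A$, add $\mathbf i$ to $\mathcal C_A$ and divide $\omega_A$ by $\varrho_j(\mathbf i)$. Otherwise $A$ dies. All other living roots whose clusters meet $\mathbf i$ die.
\item[(R2)] Each living root $A$ dies spontaneously at rate
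\[c_A=N^{1-m}\sum_{\mathbf i}\sum_{j:\,i_j\in\mathcal C_A}(1-\varrho_j(\mathbf i)).\]
While it lives, its weight grows at exponential rate $c_A$.
\item[(R3)] All roots die as soon as $\sum_{A\text{ alive}}|\mathcal C_A|^{10}>c_0N$.
\end{enumerate}
From now on $\omega_A$ denotes the final weight, and a \emph{survivor} is a root that is alive at the end.

\begin{lem}\label{lem:sel}
The constant $c_0$ can be chosen, depending only on $m$ and $T$, so that the following hold on an extension of the probability space.
\begin{enumerate}
\item[(a)] There is an event $\Omega_0$, determined by the system, such that $\pp(\Omega_0^c)\le C/N$ and
\[\ee[\omega_A\mid\text{system}]=\uno{\{A\text{ has a regular exploration}\}}\quad\text{on }\Omega_0.\]
\item[(b)] There are independent Yule trees grown for time $s$, beginning with a split if $d=m$, with $k'_A$ splits and values $Y_A$. For a survivor, they are its own tree and its own value $X_A$. There is a $\sigma$-field $\mathcal S$ that determines all the split times and weights, and given which the $Y_A$ are independent with laws $\mu_{k'_A}$. This part also holds if {\rm(R3)} is omitted.
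\item[(c)] We have $\omega_A\le V_A$, where the $V_A$ are independent and identically distributed, independent of $(Y_A)$, and $\ee V_A^4\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $L_A$ be the final size of the cluster of $A$ in its own exploration, which ignores the rules above. Put $\Omega_0=\{\sum_AL_A^{10}\le c_0N\}$. Let $\gamma\le C$ be the tenth moment of the number of leaves in $d$ independent Yule trees at time $s$. Lemma \ref{lem:expl}, applied to one root and to two, gives
\[\ee L_A^{20}\le C,\qquad\ee L_A^{10}=\gamma+O(1/N),\qquad\ee L_A^{10}L_{A'}^{10}=\gamma^2+O(1/N)\quad(A\ne A').\]
So $\sum_AL_A^{10}$ has mean and variance at most $CN$, and Chebyshev's inequality gives $\pp(\Omega_0^c)\le C/N$ for large $c_0$.

On $\Omega_0$, rule (R3) never acts. Given the system, (R2) preserves the mean of the weight of $A$, and so does (R1) at each event that is regular for $A$. The weights are bounded, since the graph is finite. At an event that is irregular for $A$, its weight becomes zero. This proves (a).

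(b) Each tuple occurs in the graph at rate $N^{1-m}$. Hence the evolution of the living roots has the following equivalent description. For each living $A$, each agent of $\mathcal C_A$ and each position $j$, a tuple is proposed at rate $1$. It has that agent in position $j$ and independent uniform labels $y_1,\dots,y_{m-1}$ elsewhere. The proposal is accepted with probability
\begin{equation}\label{eq:acc}
\frac{|\mathcal C_A|^2}{|\mathcal C_A|^2+\sum_lL(y_l)^2}.
\end{equation}
An accepted proposal is an event at which (R1) chooses position $j$. A rejected proposal is a spontaneous death of $A$ under (R2).

Let the tree attached to $A$ split at each of its proposals, at the leaf of the proposing agent and with mark $j$. After $A$ dies, let the tree continue as a Yule tree with new randomness. Every leaf splits at rate $m$, and no two leaves split together. So these are independent Yule trees.

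The acceptance probability \eqref{eq:acc}, the regularity of the event, and the new clusters and weights do not depend on which agent of $\mathcal C_A$ proposed, nor on $j$. We may therefore generate first the split times of all the trees, and then the labels and the acceptance decisions. Let $\mathcal S$ contain this information. Given $\mathcal S$, the leaves that split and the marks are still independent and uniform.

Survivors have disjoint clusters, so their values depend on disjoint sets of initial types and events. Put $Y_A=X_A$ for survivors, and evaluate the other trees with new randomness. This proves (b).

(c) As long as (R3) has not acted, a uniform label $y$ satisfies, conditionally on the past,
\[\pp(L(y)\ge u)\le c_0u^{-9},\qquad\ee L(y)^2\le c_0 .\]
By \eqref{eq:acc}, $c_A\le m|\mathcal C_A|\cdot(m-1)c_0/|\mathcal C_A|^2\le m^2c_0$.

Generate each proposed label from a new uniform variable, after ordering $I_N$ by the current values of $L$, and include these variables in $\mathcal S$. Then the $l$-th label proposed by $A$ when its cluster has size $\ell_k$ satisfies $L(y_l)\le L^*_{A,k,l}$. Here the $L^*_{A,k,l}$ are independent, are independent of the split times, and have tail $\min\{1,c_0u^{-9}\}$. It follows that
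\[\omega_A\le V_A:=e^{m^2c_0T}\prod_{k\ge0}\Big(1+\ell_k^{-2}\sum_{l=1}^{m-1}(L^*_{A,k,l})^2\Big).\]
The $L^*$ have a finite eighth moment, so $\ee V_A^4\le C\prod_k(1+C\ell_k^{-2})\le C$. By (b), the conditional law of $(Y_A)$ given $\mathcal S$ depends only on the split times. Hence $(V_A)$ and $(Y_A)$ are independent.
\end{proof}

\subsubsection{A maximal inequality}

For a countable class $\cH$ and independent $Y_i$ with law $\nu_T$, put
\[r_n(\cH)=\ee\Big\|\sum_{i=1}^n\ep_ih(Y_i)\Big\|_\cH .\]
We use symmetrization and the contraction principle \citep[Chapters 4 and 6]{lt}. The latter says that $\ee\|\sum_i\ep_ia_ih(y_i)\|_\cH$ is nondecreasing in each $|a_i|$. We also use the following facts about Talagrand's functionals $\gamma_1$ and $\gamma_2$ \citep[Chapter 2, in particular Theorems 2.2.23 and 2.4.1]{tal}. The constants in them are absolute.
\begin{enumerate}
\item[(T1)] For a centered Gaussian process, $\gamma_2$ of the index set in the canonical metric is comparable to the expected supremum.
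\item[(T2)] If $\|X_g-X_{g'}\|_p\le\sqrt p\,d_2(g,g')+p\,d_1(g,g')$ for all $p\ge2$, then $\ee\sup|X_g-X_{g'}|$ is at most a constant times $\gamma_2(d_2)+\gamma_1(d_1)$.
\item[(T3)] $\gamma_1(d_1)$ is at most a constant times $\int_0^\infty\log\mathcal N(u)\,du$, where $\mathcal N(u)$ is the covering number by $d_1$-balls of radius $u$.
\end{enumerate}

\begin{prop}\label{prop:max}
Let $\cH$ be a countable class of functions bounded by $b$, and suppose that $r_n(\cH)\le\delta\sqrt n+B$ for all $n\ge1$, where $\delta,B\ge0$. Then for all $x>0$,
\[\pp\Big(\sup_{t\le T}\|\sigma^N_t\|_\cH>x\Big)\le\frac Cx\Big(\delta+\frac B{N^{1/4}}+\frac b{\sqrt N}\Big).\]
\end{prop}

\begin{proof}
We may assume that $N\ge2m$ and $0\in\cH$. Put $Qh(w)=m^{-1}\sum_j\int h(w_j')K(w,dw')$ and
\[\Theta^1_s(h)=N\br{\xi_s}h,\qquad\Theta^m_s(h)=N\br{(\nu^N_s)^{\otimes m}-\nu_s^{\otimes m}}{Qh}.\]
For $d=1$ and $s\le T$, put $\pi_k=p_k(s)$ and $R=C$. For $d=m$ and $s<T$, put $\pi_k=q_k(s)$ and $R=C/(T-s)$. By \eqref{eq:pq}, we can arrange in both cases that $R>1$ and $\pi_k\le Rp_k(T)$. In Steps 1--3 we prove that
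\begin{equation}\label{eq:fixed}
\ee\|\Theta^d_s\|_\cH\le C\big(\delta\sqrt{RN}+BN^{1/4}+b\big).
\end{equation}

\paragraph{Step 1. Separating the sizes of the trees.}
On the same graph, run an auxiliary system with integer types $\kappa_t(i)$. They start at $0$, and at each event all the listed agents receive $1+\sum_j\kappa(i_j)$. This is an instance of our model. Its measures $\mu_k$ are $\delta_k$, so its limit at time $s$ is $(p_k(s))_k$.

Choose $n=\lfloor N/d\rfloor$ disjoint roots uniformly at random. Put $k_A=\kappa_s(i)$ if $A=(i)$, and $k_A=1+\sum_{i\in A}\kappa_s(i)$ if $d=m$. For a root with a regular exploration, $k_A$ is the number of splits in its tree. Define $k_{\mathbf i}$ by the same formula for every $\mathbf i\in I_N^d$. For a bounded sequence $g=(g_k)$ put
\[X(g)=N^{1-d}\sum_{\mathbf i\in I_N^d}g_{k_{\mathbf i}}-N\sum_k\pi_kg_k,\qquad|g|^2=\sum_kp_k(T)g_k^2 .\]
Theorem \ref{thm:bern} and \eqref{eq:ubern}, applied to the auxiliary system, give
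\begin{equation}\label{eq:Xg}
\|X(g)\|_p\le C\big(\sqrt{pRN}\,|g|+p\|g\|_\infty\big).
\end{equation}

Let $g^h_k=\br{\mu_k}h$. Average over the choice of the roots and over their initial splits. Since tuples with repetitions form a fraction $O(1/N)$ of $I_N^d$, \eqref{eq:wild} and Jensen's inequality yield
\begin{equation}\label{eq:split}
\ee\|\Theta^d_s\|_\cH\le C\,\ee\Big\|\sum_A\big(h(X_A)-g^h_{k_A}\big)\Big\|_\cH+\ee\|X(g^h)\|_\cH+Cb .
\end{equation}

\paragraph{Step 2. The first term of \eqref{eq:split}.}
By Lemma \ref{lem:expl}, the expected number of roots with an irregular exploration is at most $C$. These roots and the event $\Omega_0^c$ together contribute at most $Cb$. By Lemma \ref{lem:sel}(a) and Jensen's inequality, the remaining contribution is at most
\[\ee\Big\|\sum_A\omega_A\big(h(Y_A)-g^h_{k'_A}\big)\Big\|_\cH\le2\ee\Big\|\sum_A\ep_A\omega_Ah(Y_A)\Big\|_\cH\le2\ee\Big\|\sum_A\ep_AV_Ah(Y_A)\Big\|_\cH .\]
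The first inequality is symmetrization given $\mathcal S$, and the second is contraction.

The $Y_A$ are independent with law $\nu'=\sum_k\pi_k\mu_k\le R\nu_T$. Let $r'_j$ be the analogue of $r_j(\cH)$ for $\nu'$. Write $\nu_T$ as a mixture in which $\nu'$ has weight $1/R$. A sample of size $\lceil Rj\rceil$ from $\nu_T$ then contains at least $j$ draws from $\nu'$ with probability at least $1/2$, because a binomial median is at least the integer part of the mean. By contraction,
\[r'_j\le2r_{\lceil Rj\rceil}(\cH)\le C\delta\sqrt{Rj}+2B\,\uno{\{j\ge1\}}.\]
Now write $V_A=\int_0^\infty\uno{\{V_A>u\}}du$ and use Lemma \ref{lem:sel}(c):
\begin{align*}
\ee\Big\|\sum_A\ep_AV_Ah(Y_A)\Big\|_\cH&\le C\delta\sqrt{RN}\int_0^\infty\pp(V_A>u)^{1/2}du+2B\,\ee\max_AV_A\\
&\le C\big(\delta\sqrt{RN}+BN^{1/4}\big).
\end{align*}

\paragraph{Step 3. The second term of \eqref{eq:split}.}
Let $k_*$ be the largest $k$ with $RNp_k(T)\ge1$, and $k_*=-1$ if there is none. By \eqref{eq:pq}, $RN\sum_{k>k_*}p_k(T)\le C$. Applying \eqref{eq:Xg} to the indicator of $\{k>k_*\}$, we see that the coordinates $k>k_*$ contribute at most
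\[b\,\ee\Big(X(\uno{\{k>k_*\}})+2N\sum_{k>k_*}\pi_k\Big)\le Cb .\]

It remains to bound $X$ on $\mathcal G=\{(g^h_k\uno{\{k\le k_*\}})_k:h\in\cH\}$. Let $G$ be the isonormal Gaussian process on $L^2(\nu_T)$. The central limit theorem, applied to finite subsets of $\cH$, gives $\ee\|G\|_\cH\le\delta$. In particular $\|h\|_{L^2(\nu_T)}\le2\delta$ on $\cH$. By \eqref{eq:wild} and Jensen's inequality, the linear map $h\mapsto g^h$ satisfies $|g^h|\le\|h\|_{L^2(\nu_T)}$. The Sudakov--Fernique inequality and (T1) therefore give $\gamma_2(\mathcal G,|\cdot|)\le C\delta$.

Moreover, by \eqref{eq:pq}, each $g\in\mathcal G$ satisfies
\[|g_k|\le\frac{2\delta}{\sqrt{p_k(T)}}\le u_0\,\theta_T^{(k_*-k)/2}\quad(k\le k_*),\qquad\text{where }u_0=2\delta\sqrt{RN}.\]
For the supremum norm, this box has $\log\mathcal N(u)\le C(1+\log(u_0/u))^2$ when $u<u_0$, and $\mathcal N(u)=1$ otherwise. By (T3), $\gamma_1(\mathcal G,\|\cdot\|_\infty)\le Cu_0$. Now \eqref{eq:Xg} and (T2) give $\ee\sup_{\mathcal G}|X|\le C\delta\sqrt{RN}$. This proves \eqref{eq:fixed}.

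\paragraph{Step 4. The supremum over time.}
Since $Dh=mQh-\sum_jh(w_j)$, \eqref{eq:rep} gives
\[\Theta^1_t(h)=\Theta^1_0(h)+M_t(h)+\int_0^t\big(m\Theta^m_s(h)-m\Theta^1_s(h)+e_s(h)\big)ds,\]
where $M(h)$ is a martingale and $\|e_s\|_\cH\le Cb$. Put $E=\delta\sqrt N+BN^{1/4}+b$. As $(T-s)^{-1/2}$ is integrable, \eqref{eq:fixed} shows that the time integral of the $\cH$-norm of the integrand has mean at most $CE$. The same bound holds for $\|\Theta^1_0\|_\cH$ and $\|\Theta^1_T\|_\cH$, hence also for $\|M_T\|_\cH$. Doob's inequality for the submartingale $\|M_t\|_\cH$, and Markov's inequality for the other two terms, finish the proof.
\end{proof}

\subsubsection{Large values of the envelope}

Meetings between agents with a common past can create types on which $\nu_T$ puts no mass. The next lemma shows that these do no harm.

\begin{lem}\label{lem:trunc}
Let $\Phi:W\to[0,\infty)$ be measurable, with $x^2\nu_T(\Phi>x)\to0$ as $x\to\infty$. Then $N^{-1/2}\max_{i\in I_N,\,t\le T}\Phi(\eta^N_t(i))\to0$ in probability.
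\end{lem}

\begin{proof}
Say that an event is \emph{large} if it produces a type with $\Phi>x$. The expected number of large events is $N$ times the integral over $s\le T$ of the probability that an event added at time $s$ is large. Explore the agents of the added event using Lemma \ref{lem:expl}. Say that the coupling fails if the exceptional event of that lemma occurs or if the added tuple has a repetition.

The probability that the event is large and the coupling does not fail is at most $mQ_s(\Phi>x)$. For any $u$, the probability that the coupling fails and $\ell>u$ is at most $o_u(1)/N$, where $o_u(1)\to0$ as $u\to\infty$, uniformly in $N$ and $s$.

The probability that the coupling fails and $\ell\le u$ is at most $C/N$. In this case the ordered list of used tuples, together with the added one, has one of finitely many forms up to relabeling. Given the graph, the law of the outputs depends only on this form, and not on $N$ or $s$. Since $\Phi$ is finite, the conditional probability that the event is large is at most some $\epsilon_u(x)$ that tends to $0$ as $x\to\infty$.

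Including the initial types and using \eqref{eq:dom}, we get
\[\pp\Big(\max_{i,t}\Phi(\eta^N_t(i))>x\Big)\le CN\nu_T(\Phi>x)+o_u(1)+C\epsilon_u(x).\]
Take $x$ to be any fixed multiple of $\sqrt N$. Let $N\to\infty$ and then $u\to\infty$.
\end{proof}

\subsubsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Adding constants to the functions does not change $\sigma^N$, so we assume $\br{\nu_T}f=0$ on $\cF$. Put $\Phi=\sup_\cF|f|$. The Donsker property implies that $\cF$ is totally bounded in $L^2(\nu_T)$, that $x^2\nu_T(\Phi>x)\to0$, and that
\[\lim_{u\to0}\limsup_{n\to\infty}n^{-1/2}r_n\big(\{f-f':f,f'\in\cF,\ \|f-f'\|_{L^2(\nu_T)}<u\}\big)=0\]
\citep[Lemmas 2.3.9 and 2.3.11]{vw}.

Fix $\delta>0$. Choose a fine finite net of $\cF$, and approximate its elements in $L^2(\nu_T)$ by bounded functions. This gives a map $f\mapsto f^\circ$ from $\cF$ into a finite set of functions, bounded by some $b_0$, such that $\cH=\{f-f^\circ:f\in\cF\}$ satisfies $\limsup_nr_n(\cH)/\sqrt n<\delta$. Since $\Phi$ is integrable, there is a finite $B$ with $r_n(\cH)\le\delta\sqrt n+B$ for all $n$.

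By contraction, the same bound holds for $\cH_N=\{h\uno{\{\Phi\le\delta\sqrt N\}}:h\in\cH\}$. The functions in this class are bounded by $\delta\sqrt N+b_0$. By Lemma \ref{lem:trunc}, with probability tending to one no agent ever has $\Phi>\delta\sqrt N$. On that event, by \eqref{eq:dom}, the truncation changes each $\br{\sigma^N_t}h$ by at most
\[C\sqrt N\,\br{\nu_T}{(\Phi+b_0)\uno{\{\Phi>\delta\sqrt N\}}}\longrightarrow0 .\]
Proposition \ref{prop:max}, applied to $\cH_N$, now gives
\begin{equation}\label{eq:approx}
\limsup_{N\to\infty}\pp\Big(\sup_{t\le T}\sup_{f\in\cF}|\br{\sigma^N_t}{f-f^\circ}|>x\Big)\le\frac{C\delta}x\qquad(x>0).
\end{equation}

By Proposition \ref{prop:fidi}, the process $(t,f)\mapsto\br{\sigma^N_t}{f^\circ}$ converges to a limit that is continuous in $t$ and takes finitely many values as $f$ varies. Since $\delta$ is arbitrary, \eqref{eq:approx} shows that $\sigma^N$ is asymptotically tight \citep[Theorem 1.5.6]{vw}, and asymptotically equicontinuous in $t$, uniformly over $\cF$. Finally, $\|f-f^\circ\|_{L^2(\nu_T)}\le2\delta$, as in Step 3 above, and \eqref{eq:cov} is continuous on $L^2(\nu_T)$. So the finite-dimensional distributions converge to those of $\sigma$, and the theorem follows.
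\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

\begin{proof}
We again assume $\br{\nu_T}f=0$ on $\cF$. Suppose that (i) holds. Regard $(\eta^N_t(i),\zeta_i)$ as a type in $W\times\{0,1\}$ whose second coordinate never changes. The limit of this system is the product of $\nu_t$ and the uniform law on $\{0,1\}$. The functions $f(w)\zeta$, $f\in\cF$, together with the function $\zeta$, form a Donsker class for this law at time $T$ \citep[Example 2.10.10]{vw}. If $\widehat\sigma^N$ denotes the fluctuations of the extended system, then
\[\br{\widetilde\sigma^N_t}f=\br{\widehat\sigma^N_t}{f\zeta}-\br{\nu_t}f\br{\widehat\sigma^N_t}\zeta .\]
By \eqref{eq:dom}, $\br{\nu_t}f$ is bounded on $[0,T]\times\cF$. So Theorem \ref{thm:clt} gives (ii), and (ii) clearly implies (iii).

Suppose now that (iii) holds. The observed and unobserved halves of the population have the same law. Taking their difference, we see that
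\[S_N(f)=N^{-1/2}\sum_{i=1}^N\ep_if(\eta^N_T(i))\]
is asymptotically tight in $\ell^\infty(\cF)$. We will transfer this property to an independent sample.

\paragraph{Step 1. Every root is likely to survive.}
Use the construction of Section \ref{sec:sel}, without (R3), with $d=1$, $s=T$ and $n=\lfloor cN\rfloor$ roots. The constant $c\in(0,1)$ will be chosen shortly. Let $L'_A$ be the final number of leaves of the Yule tree attached to $A$, and put $H=N^{-1}\sum_A(L'_A)^3$. Condition on the split times. A root $A$ can die in three ways.
\begin{itemize}
\item One of its proposals is rejected. By \eqref{eq:acc}, this has probability at most $\sum_k(m-1)H\ell_k^{-2}\le CH$.
\item One of its proposals is irregular for $A$. This has probability at most $C(L'_A)^2/N\le CH$.
\item A proposal of another root $A'$ meets $\mathcal C_A$ and is accepted. For each proposal, this has probability at most
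\[\frac{(m-1)|\mathcal C_A|}N\cdot\frac{|\mathcal C_{A'}|^2}{|\mathcal C_A|^2}\le\frac{(m-1)(L'_{A'})^2}N.\]
Since $A'$ makes at most $L'_{A'}$ proposals, the total is at most $CH$.
\end{itemize}
By the law of large numbers, $H\le Cc$ with probability tending to one. Choose $c$ so small that, on this event, every root survives with conditional probability at least $1/2$. By Lemma \ref{lem:sel}(b), these probabilities do not change if we also condition on the values $Y_A$.

\paragraph{Step 2. Comparison of the symmetrized processes.}
Let $\cH$ be a countable class with a finite envelope. For a finite list $(y_i)$, consider the average of $\|\sum_i\ep_ih(y_i)\|_\cH$ over the signs. Denote it by $\Psi_{\rm sys}$ for the list $(\eta^N_T(i))_i$, by $\Psi_{\rm ind}$ for the list $(Y_A)_A$, and by $\Psi_{\rm sur}$ for the values of the survivors. By contraction, $\Psi_{\rm sur}\le\min\{\Psi_{\rm sys},\Psi_{\rm ind}\}$.

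Condition on the split times and the values $Y_A$, and suppose that the event of Step 1 holds. Jensen's inequality and contraction show that the conditional mean of $\Psi_{\rm sur}$ is at least $\Psi_{\rm ind}/2$. As $\Psi_{\rm sur}\le\Psi_{\rm ind}$, we have $\Psi_{\rm sur}\ge\Psi_{\rm ind}/4$ with conditional probability at least $1/3$.

On the other hand, the Khintchine--Kahane inequality \citep[Theorem 4.7]{lt} bounds the second moment of the norm of a Rademacher sum by a constant times its squared mean. By the Paley--Zygmund inequality, $\sqrt N\|S_N\|_\cH\ge\Psi_{\rm sys}/2$ with probability at least an absolute constant, conditionally on the system. Hence
\[\pp\big(\Psi_{\rm ind}>8x\sqrt N\big)\le C\,\pp(\|S_N\|_\cH>x)+o(1).\]
By Markov's inequality given the $Y_A$, for all $x,y>0$,
\begin{equation}\label{eq:transfer}
\pp\Big(\Big\|N^{-1/2}\sum_A\ep_Ah(Y_A)\Big\|_\cH>y\Big)\le\frac{8x}y+C\,\pp(\|S_N\|_\cH>x)+o(1).
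\end{equation}

\paragraph{Step 3. Conclusion.}
The $Y_A$ are independent with law $\nu_T$, and $n=\lfloor cN\rfloor$ takes every positive integer value. Apply \eqref{eq:transfer} first to $\cH=\{f\}$. It shows that $n^{-1/2}\sum_A\ep_Af(Y_A)$ is bounded in probability, so $f\in L^2(\nu_T)$ by the converse to the central limit theorem.

Next, for each $x>0$, the asymptotic tightness of $S_N$ gives a finite partition of $\cF$ with the following property \citep[Theorem 1.5.6]{vw}. If $\cH$ is the class of differences within cells, then $\limsup_N\pp(\|S_N\|_\cH>x)\le x$. Apply \eqref{eq:transfer} to this class with $y=\sqrt x$. The same criterion shows that $n^{-1/2}\sum_A\ep_Af(Y_A)$ is asymptotically tight in $\ell^\infty(\cF)$. Its finite-dimensional distributions converge, so it converges to a tight limit. By the multiplier central limit theorem \citep[Theorem 2.9.2]{vw}, this is equivalent to $\cF$ being $\nu_T$-Donsker.
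\end{proof}

\end{document}
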